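\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\kk}{{\bf k}}
\newcommand{\sv}{{\bf s}}

\title{On the number of integers divisible by their digit sums in several bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove an asymptotic formula for the number of integers $n\leq x$ that are divisible by their digit sums in each of two given bases. If the bases have a common power, this number is asymptotic to a constant times $x/(\log x)^{3/2}$. If they do not, it is the sum of a term of order $x\log\log x/(\log x)^2$ and an explicit oscillating term, which is governed by a continued fraction. As a consequence, the count for the bases $2$ and $3$ determines the irrationality exponent of $\log 3/\log 2$. For $r$ pairwise multiplicatively independent bases we give the asymptotic count as an explicit series, and show that it exceeds $x/(\log x)^r$ by a factor $\gg(\log\log x)^{2^r-r-1}$.
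\end{abstract}

\section{Introduction}

A positive integer is called a {\it Niven number} (or {\it Harshad number}) in base $q$ if it is divisible by the sum of its base-$q$ digits. Kennedy and Cooper \cite{kennedy} showed that the decimal Niven numbers have density zero, and De Koninck and Doyon \cite{doyon} conjectured an asymptotic formula for their number. This was proved by De Koninck, Doyon and K\'atai \cite{ddk}, and independently by Mauduit, Pomerance and S\'ark\"ozy \cite{mps}:
\bigskip

\noindent {\bf The Count in One Base:}\ The number of base-$q$ Niven numbers up to $x$ is asymptotic to
$$
\left(\frac{2\log q}{(q-1)^2}\sum_{j=1}^{q-1}\gcd(j,q-1)\right)\frac{x}{\log x}.
$$
\smallskip

Now fix distinct bases $q_1,\dots,q_r\geq 2$, write $s_i(n)$ for the digit sum of $n$ in base $q_i$, and let
$$
N(x)\ :=\ \#\{1\leq n\leq x\ :\ s_i(n)\mid n\ \mbox{ for } i=1,\dots,r\}.
$$
How large is $N(x)$? A good deal is known about the digit sums themselves. Kim \cite{kim} found their joint distribution in residue classes for pairwise coprime bases, and Drmota \cite{drmota} proved central and local limit theorems for two coprime bases (see also \cite{ds,jelinek} for recent work). To our knowledge, however, the asymptotic behavior of $N(x)$ has not been determined for any pair of bases.

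Let us begin with a heuristic. Throughout the paper we put
$$
L:=\log x,\qquad m_i:=q_i-1,\qquad m:=m_1\cdots m_r,\qquad \mu_i:=\frac{m_i}{2\log q_i}.
$$
For a typical $n\leq x$ the digit sum $s_i(n)$ is within about $\sqrt L$ of $\mu_iL$. One might therefore guess that $N(x)\asymp x/L^2$ when $r=2$. But the chance that $n$ is divisible by both $k_1$ and $k_2$ is $\gcd(k_1,k_2)/k_1k_2$, and so the guess has to be multiplied by the average of $\gcd(k_1,k_2)$ over a box of side $\sqrt L$ centered at $(\mu_1L,\mu_2L)$. Small common divisors make this average at least of order $\log L$. Large common divisors come from fractions $a/b$ with small denominator that lie within about $1/\sqrt L$ of
$$
\rho\ :=\ \frac{\mu_1}{\mu_2}\ =\ \frac{(q_1-1)\log q_2}{(q_2-1)\log q_1}.
$$
One such fraction gives about $\sqrt L/b$ points of the box with greatest common divisor about $L/b$, and so adds about $\sqrt L/b^2$ to the average. Thus a single good rational approximation to $\rho$ could outweigh everything else.
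\bigskip

We will prove that this is what happens. To state the result we need three definitions.

First, we need the quadratic form $V$ that describes the fluctuations of the digit sums. Two bases are {\it multiplicatively independent} if they have no common power larger than $1$. For pairwise multiplicatively independent bases we let
$$
V(z)\ :=\ \sum_{i=1}^r\sigma_i^2z_i^2,\qquad \sigma_i^2\ :=\ \frac{q_i^2-1}{12\log q_i}.
$$
If $r=2$ and the bases have a common power $Q>1$, we let $V(z)\log Q$ be the variance of $z_1s_1(d)+z_2s_2(d)$, for $d$ uniform in $\{0,\dots,Q-1\}$. This does not depend on $Q$. It is positive definite, because if $q_1<q_2$ then $d=0,1,q_1$ give the non-collinear points $(0,0)$, $(1,1)$, $(1,q_1)$. For $r=2$ we put
$$
\tau\ :=\ \frac{\sqrt{V(1,-\rho)}}{\mu_2},\qquad
F(a,b)\ :=\ \frac{\sqrt L}{\sqrt{2\pi}\,\tau b^2}\exp\left(-\frac{L(\rho-a/b)^2}{2\tau^2}\right).
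$$

Second, we need a factor that accounts for the congruences $s_i(n)\equiv n\pmod{m_i}$. Let $\kappa(a,b)$ be the proportion of pairs $(g,t)$ modulo $m$ such that
\begin{equation}\label{local}
ga(bt-1)\equiv 0 \pmod{m_1},\qquad gb(at-1)\equiv 0\pmod{m_2}.
\end{equation}
Note that $1/m\leq\kappa(a,b)\leq 1$. Let $\kappa$ be the average of $\kappa(a,b)$ over the pairs $(a,b)$ modulo $m$ with $\gcd(a,b,m)=1$. For example, $\kappa=3/4$ for the bases $2,3$, and $\kappa=1/3$ for the bases $2,10$.

Third, let
$$
\Lambda\ :=\ \min_{(a,b)\in\Z^2\setminus\{(0,0)\}}\ \max\left(|b|,\ \sqrt L\,|a-\rho b|\right).
$$
For $L>1$ we have $1\leq\Lambda\leq L^{1/4}$, by Minkowski's theorem. Let $(a_*,b_*)$ be any pair with $b_*\geq1$ that attains the minimum.

\begin{theorem}\label{maintheorem}
For any two distinct bases $q_1,q_2\geq 2$ we have, as $x\to\infty$,
$$
N(x)\ \sim\ \frac{4x\log q_1\log q_2}{L^2}\left(\frac{6\kappa}{\pi^2}\log\big(\Lambda\sqrt L\big)\ +\ \kappa(a_*,b_*)F(a_*,b_*)\right).
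$$
\end{theorem}

If the bases have a common power, then $\rho$ is rational and $a_*/b_*=\rho$ for large $x$. In this case $N(x)$ is asymptotic to a positive constant times $x/(\log x)^{3/2}$. In the remaining case we have the following.

\begin{corollary}\label{cor}
Suppose $q_1,q_2$ are multiplicatively independent. Let $b_1,b_2,\dots$ be the denominators of the convergents to $\rho$, let $\omega$ be the irrationality exponent of $\log q_2/\log q_1$, and put
$$
{\cal R}(x)\ :=\ \frac{N(x)(\log x)^2}{x\log\log x},\qquad C\ :=\ \frac{18\kappa}{\pi^2}\log q_1\log q_2.
$$
Then $C$ is a limit point of ${\cal R}(x)$, and ${\cal R}(x)\to C$ if and only if $b_{j+1}/b_j=o(\log b_j)$. Moreover,
$$
\liminf_{x\to\infty}{\cal R}(x)\ =\ \frac{2(\omega+1)}{3\omega}\,C,\qquad
\limsup_{x\to\infty}\frac{\log{\cal R}(x)}{\log\log x}\ =\ \frac12-\frac1\omega.
$$
\end{corollary}

The exponent $\omega$ is at least $2$, and it is finite by the theory of linear forms in logarithms \cite[Chapter 3]{baker}. A recent preprint gives much more:
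\bigskip

\noindent {\bf Chudnovsky's Theorem \cite{chudnovsky}:}\ If $\alpha,\beta$ are multiplicatively independent positive rational numbers, then $\log\alpha/\log\beta$ has irrationality exponent at most $3$.
\bigskip

\noindent Combined with the corollary, this shows that $8C/9\leq\liminf{\cal R}(x)\leq C$ and that $N(x)\leq x/(\log x)^{11/6-o(1)}$. We cannot decide whether $b_{j+1}/b_j=o(\log b_j)$ for any particular pair of independent bases. This condition fails for almost every real number, so we expect that ${\cal R}(x)$ has no limit.

For more than two bases, let $\Gamma$ be the Gaussian density on $\R^r$ with mean $(\mu_1L,\dots,\mu_rL)$ and covariance form $LV$. For a vector $\kk$ of positive integers, let $\delta(\kk)$ be the density of the integers $n$ with $k_i\mid n$ and $n\equiv k_i\pmod{m_i}$ for all $i$.

\begin{theorem}\label{several}
Suppose $r\geq2$, and that either $r=2$ or the bases are pairwise multiplicatively independent. Then
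$$
N(x)\ =\ \big(1+O(L^{-1/30})\big)\,mx\sum_{\kk}\delta(\kk)\Gamma(\kk)\ \gg\ \frac{x(\log\log x)^{2^r-r-1}}{(\log x)^r}.
$$
\end{theorem}

For $r\geq3$ we do not evaluate this series in closed form. The exponent $2^r-r-1$ is the one suggested by the estimate of Hilberdink, Luca and T\'oth \cite{hlt} for the sum of $1/{\rm lcm}(k_1,\dots,k_r)$ over a cube.

\section{Proof of the Main Theorem}

We write $e(t)=e^{2\pi it}$, we let $\|t\|$ be the distance from $t$ to $\Z$, and we let $|z|$ be the largest modulus of a coordinate of the vector $z$. Put $\ell:=\log L$, $\mu:=(\mu_1,\dots,\mu_r)$ and $\sv(n):=(s_1(n),\dots,s_r(n))$. The letter $c$ denotes a positive constant that may change from line to line. All constants may depend on the bases and on the number $A$ below, and $x$ is always large. The bases will always satisfy the hypothesis of Theorem \ref{several}.

By extending the range of $n$ to the next power of $q_i$, where the digits are independent, we see that for real $|v|\leq1$,
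\begin{equation}\label{crude}
\sum_{0\leq n\leq x}e^{v(s_i(n)-\mu_iL)}\ \ll\ xe^{O(v^2L)}.
\end{equation}
It follows that for all but $O(xe^{-c\ell^2})$ integers $n\leq x$, the vector $\sv(n)$ lies in
$$
{\cal B}\ :=\ \{\kk\in\Z^r\ :\ |\kk-\mu L|\leq\ell\sqrt L\}.
$$
We also have $\sum_{\kk\notin{\cal B}}\Gamma(\kk)\ll e^{-c\ell^2}$.

As in \cite{ddk,mps}, we will count the integers with given digit sums in a residue class. For this we use the following theorem, which is proved in the next section.

\begin{theorem}\label{llt}
Fix $A>0$. Let $D\leq L^A$ be a positive multiple of each of $m_1,\dots,m_r$, let $n_0\in\Z$, and suppose that $\kk\in{\cal B}$ satisfies $k_i\equiv n_0\pmod{m_i}$ for all $i$. Then
$$
\#\{0\leq n\leq x\ :\ n\equiv n_0\ ({\rm mod}\ D),\ \sv(n)=\kk\}\ =\ \big(1+O(L^{-1/30})\big)\frac{mx}{D}\,\Gamma(\kk).
$$
\end{theorem}

\noindent {\bf Remark:} It matters that the error is relative throughout ${\cal B}$. A vector $\kk$ in the tail of the Gaussian may have a very large greatest common divisor, and a small additive error at such vectors could swamp the main term.
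\bigskip

\noindent {\bf Deduction of Theorem \ref{several}.} Let $\kk\in{\cal B}$. The conditions $k_i\mid n$ and $n\equiv k_i\pmod{m_i}$ are either inconsistent, or they define one residue class modulo ${\rm lcm}(k_1,\dots,k_r,m_1,\dots,m_r)\ll L^r$. So Theorem \ref{llt} gives
\begin{equation}\label{series}
N(x)\ =\ \big(1+O(L^{-1/30})\big)\,mx\sum_{\kk\in{\cal B}}\delta(\kk)\Gamma(\kk)\ +\ O(xe^{-c\ell^2}).
\end{equation}
It remains to show that the sum here is $\gg L^{-r}\ell^{2^r-r-1}$.

Keep only those $\kk$ whose coordinates are all divisible by $m$. For these, $\delta(\kk)=1/{\rm lcm}(k_1,\dots,k_r)$. For a prime $p$ let $I_p:=\{i:p\mid k_i\}$, and put
$$
h_p(j)\ :=\ \frac{(p-1)^j+(-1)^j(p-1)}{p}\ \geq\ 0,
$$
so that $h_p(0)=1$ and $h_p(1)=0$. By the binomial theorem,
$$
\frac{k_1\cdots k_r}{{\rm lcm}(k_1,\dots,k_r)}\ \geq\ \prod_{p\nmid m}p^{\max(|I_p|-1,\,0)}\ =\ \prod_{p\nmid m}\ \sum_{J_p\subseteq I_p}h_p(|J_p|).
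$$
Expand this product, and keep the terms where the product $d$ of the primes with $J_p\neq\emptyset$ is at most $L^{1/4}$. The vectors $\kk$ in which a given term occurs carry $\Gamma$-mass $\gg\prod_pp^{-|J_p|}$. Hence the sum in (\ref{series}) is
$$
\gg\ L^{-r}\sum_{d}\prod_{p\mid d}H(p),\qquad H(p):=\sum_{j=2}^r\binom rj\frac{h_p(j)}{p^j}=\frac{2^r-r-1}{p}+O(p^{-2}),
$$
where $d\leq L^{1/4}$ is squarefree and coprime to $m$. If we sum instead over all squarefree $d$ composed of primes $p\leq L^{\varepsilon}$ not dividing $m$, we get $\gg_\varepsilon\ell^{2^r-r-1}$ by Mertens' estimates, and the weighted mean of $\log d$ is $O(\varepsilon\ell)$. For small fixed $\varepsilon$, Markov's inequality shows that at least half of this sum comes from $d\leq L^{1/4}$. This proves Theorem \ref{several}.
\bigskip

\noindent {\bf Deduction of Theorem \ref{maintheorem}.} Let $r=2$, and write each $\kk\in{\cal B}$ as $(ga,gb)$ with $g\geq1$ and $\gcd(a,b)=1$. The common multiples of $k_1,k_2$ are the numbers $n=gabt$, and the conditions $n\equiv k_i\pmod{m_i}$ become (\ref{local}). Thus $\delta(\kk)=g\,w(g,a,b)/k_1k_2$, where $w(g,a,b)$ is the proportion of $t$ modulo $m$ that satisfy (\ref{local}). The function $w$ has period $m$ in each variable, and its average over $g$ is $\kappa(a,b)$. Since $m/\mu_1\mu_2=4\log q_1\log q_2$, we get from (\ref{series}) that
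\begin{equation}\label{Sigma}
N(x)\ \sim\ \frac{4x\log q_1\log q_2}{L^2}\,\Sigma,\qquad \Sigma:=\sum_{\kk\in{\cal B}}g\,w(g,a,b)\,\Gamma(\kk).
\end{equation}
We write $\Sigma=\Sigma_1+\Sigma_2+\Sigma_3$, where $\Sigma_1$ has the terms with $g\leq\sqrt L/\ell^2$, where $\Sigma_3$ has the terms with $b\leq\sqrt L$, and where $\Sigma_2$ has the rest. The ranges of $\Sigma_1$ and $\Sigma_3$ are disjoint, because $gb\asymp L$.

To handle the condition $\gcd(a,b)=1$, fix a large number $y>m$ and put $\Pi:=m\prod_{p\leq y}p$. Call $(a,b)$ {\it admissible} if no prime $p\leq y$ divides both $a$ and $b$. The mean value modulo $\Pi$ of $\kappa(a,b)$ times the indicator function of the admissible pairs is
$$
\kappa\prod_{p\leq y}(1-p^{-2})\ =\ \frac{6\kappa}{\pi^2}+O(1/y).
$$
In what follows the $O$-constants do not depend on $y$, while the $o(1)$ terms may.

For upper bounds we will use that $\Gamma(\kk)\ll\Gamma_1(k_1)\Gamma_2(k_2)$, where $\Gamma_i(k):=L^{-1/2}\exp(-c(k-\mu_iL)^2/L)$, and that for each $d\geq1$,
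\begin{equation}\label{multiples}
\sum_{k\equiv0\ ({\rm mod}\ d)}\Gamma_i(k)\ \ll\ \frac1d+\frac1{\sqrt L}.
\end{equation}
In $\Sigma_2$ we have $\sqrt L/\ell^2<g\ll\sqrt L$. By (\ref{multiples}) each $g$ contributes $O(1/g)$, and so
\begin{equation}\label{S2}
\Sigma_2\ \ll\ \log\ell.
\end{equation}

Next fix $g\leq\sqrt L/\ell^2$. The sum of $\Gamma(ga,gb)$ over the pairs $(a,b)$ in one class modulo $\Pi$, with $(ga,gb)\in{\cal B}$, is a Riemann sum. It equals $(1+o(1))(g\Pi)^{-2}$, uniformly in $g$. We must remove the pairs having a common prime factor $p>y$. By (\ref{multiples}), the primes $y<p\leq\sqrt L/g$ account for $O(1/g^2y)$. For the larger primes, note that each $a$ has $O(\ell)$ prime factors. Summing first over $b$ and then over $a$, we see that they account for $O(\ell/g\sqrt L)=O(1/g^2\ell)$. Now we insert the weight $g\,w(g,a,b)$ and sum over $g$ in classes modulo $m$, which gives
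\begin{equation}\label{S1}
\Sigma_1\ =\ \left(\frac{6\kappa}{\pi^2}+O(1/y)+o(1)\right)\log\sqrt L.
\end{equation}

In $\Sigma_3$ we sum over $g$ first. Only the $O(L)$ pairs with $b\leq\sqrt L$ and $|a/b-\rho|\leq C_1\ell/\sqrt L$ occur, for a suitable constant $C_1$, and in each term $g\sim\mu_2L/b$. After replacing the factor $g$ by this value, we may extend the sum to all $g\in\Z$ at a total cost of $o(1)$. As a function of $g$, $\Gamma(ga,gb)$ is a multiple of a Gaussian density with standard deviation $\asymp\sqrt L/b$. Therefore
$$
\sum_{g\in\Z}w(g,a,b)\Gamma(ga,gb)\ =\ \left(\kappa(a,b)+O(b/\sqrt L)\right)\int_{\R}\Gamma(ga,gb)\,dg.
$$
If $(G_1,G_2)$ has density $\Gamma$, this integral is the density of $bG_1-aG_2$ at $0$, namely
$$
\frac1{\sqrt{2\pi LV(b,-a)}}\exp\left(-\frac{L(b\mu_1-a\mu_2)^2}{2V(b,-a)}\right)\ =\ (1+o(1))\frac{b}{\mu_2L}F(a,b).
$$
Here we used that $V(b,-a)=b^2\mu_2^2\tau^2(1+O(\ell/\sqrt L))$ and that the exponent is $O(\ell^2)$. The pairs with $b\leq\sqrt L$ and $|a/b-\rho|>C_1\ell/\sqrt L$ contribute $o(1)$ to the sum of $F(a,b)$. Thus
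\begin{equation}\label{farey}
\Sigma_3\ =\ o(1)+\sum_{\substack{\gcd(a,b)=1\\ 1\leq b\leq\sqrt L}}\left(\kappa(a,b)+o(1)+O(b/\sqrt L)\right)F(a,b).
\end{equation}

To evaluate this sum, we identify $(a,b)$ with the point $(u,v)=(b,\sqrt L(a-\rho b))$ of a lattice of covolume $\sqrt L$. Its first minimum is $\Lambda$. Its second minimum $\Lambda'$ satisfies $\Lambda'\leq\sqrt L$ and $\Lambda\Lambda'\asymp\sqrt L$, and it has a fundamental cell of diameter $O(\Lambda')$. In particular, for $R\gg\Lambda'$ there are $O(R^2/\sqrt L)$ lattice points of norm at most $R$. We have $F(a,b)=\sqrt L\,f(u,v)$, where
$$
f(u,v):=\frac{1}{\sqrt{2\pi}\,\tau u^2}\exp\left(-\frac{v^2}{2\tau^2u^2}\right)\ \mbox{ for }u>0,\qquad f(u,v):=0\ \mbox{ for }u\leq0.
$$
This function is smooth away from the origin and homogeneous of degree $-2$. Its integral over any {\it shell} $R<|(u,v)|\leq2R$ is $\log2$. Note also that
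\begin{equation}\label{spike}
F(a_*,b_*)\ \ll\ \sqrt L/\Lambda^2.
\end{equation}

The pair $(a_*,b_*)$ contributes $(1+o(1))\kappa(a_*,b_*)F(a_*,b_*)$ to (\ref{farey}). All the other pairs have norm at least $\Lambda'$, and so their sum of $F$ over any one shell is $O(1)$. Since $f\ll u^2/v^4$, the points with $u\leq\sqrt L$ in a shell with $R\geq\sqrt L$ contribute only $O(L/R^2)$. Up to an error $O(1)$, we may therefore restrict to the shells with $R=\sqrt L/2^j$, $j\geq1$, and drop the term $O(b/\sqrt L)$. The shells with $R<\ell\Lambda'$ contribute $O(\log\ell)$.

Consider a shell with $R\geq\ell\Lambda'$. The sum of $F$ over each class modulo $\Pi$ is again a Riemann sum, and equals $\Pi^{-2}\log2+o(1)$. We must remove the admissible points that are not primitive. Of these, $O(R/\Lambda)$ are multiples of $(a_*,b_*)$, and they contribute $O(\Lambda'/R)=o(1)$. Each of the others is $p$ times a point of norm between $\Lambda'$ and $2R/p$, for some prime $p>y$. These contribute $\ll\sum_{p>y}p^{-2}\ll1/y$. So the sum of $\kappa(a,b)F(a,b)$ over the primitive points of the shell is $(6\kappa/\pi^2+O(1/y)+o(1))\log2$. As there are $\log\Lambda/\log2+O(\log\ell)$ such shells, we conclude that
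\begin{equation}\label{S3}
\Sigma_3\ =\ \frac{6\kappa}{\pi^2}\log\Lambda+(1+o(1))\kappa(a_*,b_*)F(a_*,b_*)+O(\ell/y)+o(\ell).
\end{equation}

Now insert (\ref{S2}), (\ref{S1}) and (\ref{S3}) into (\ref{Sigma}). Since $\log(\Lambda\sqrt L)\geq\ell/2$ and $y$ can be taken as large as we please, Theorem \ref{maintheorem} follows.
\bigskip

\noindent {\bf Deduction of Corollary \ref{cor}.} Theorem \ref{maintheorem} says that
\begin{equation}\label{Rform}
{\cal R}(x)\ \sim\ \frac{4C}{3\ell}\left(\log\big(\Lambda\sqrt L\big)+\gamma F(a_*,b_*)\right),
\end{equation}
where $\gamma=\pi^2\kappa(a_*,b_*)/6\kappa\asymp1$. Let $a_j/b_j$ be the convergents to $\rho$, and put $\epsilon_j:=|a_j-\rho b_j|\asymp1/b_{j+1}$ and $A_j:=1/b_j\epsilon_j\asymp b_{j+1}/b_j$. Since convergents are best approximations,
$$
\Lambda\ =\ \min_j\max(b_j,\sqrt L\,\epsilon_j),
$$
and the minimizing index tends to infinity with $x$.

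When $\sqrt L=b_j^2$ we have $\Lambda\asymp L^{1/4}$. By (\ref{spike}) and (\ref{Rform}), ${\cal R}(x)\to C$ along these $x$.

If $j$ is the minimizing index, then $1\leq\sqrt L/\Lambda^2\leq A_j$. So if $A_j=o(\log b_j)$, we have $F(a_*,b_*)=o(\ell)$ and $\log\Lambda\sim\ell/4$, whence ${\cal R}(x)\to C$. For the converse, take $\sqrt L=b_j/\epsilon_j$. Then $(a_j,b_j)$ attains the minimum, and
\begin{equation}\label{peak}
F(a_j,b_j)\asymp A_j,\quad \log\big(\Lambda\sqrt L\big)=\frac34\ell-\frac12\log A_j,\quad \ell=4\log b_j+2\log A_j.
\end{equation}
If $A_j\gg\log b_j$ for infinitely many $j$, then $A_j\gg\ell$ for these $j$, and so $\limsup{\cal R}(x)>C$.

Finally, $\rho$ is a rational multiple of $\log q_2/\log q_1$, and so has the same exponent $\omega$. Thus $\epsilon_j\geq b_j^{1-\omega-o(1)}$, which gives $\Lambda\geq L^{1/(2\omega)-o(1)}$. By (\ref{spike}) and (\ref{Rform}), the lower limit in the corollary is at least the stated value, and the upper limit is at most the stated value. If $\omega=2$, both values are attained along $\sqrt L=b_j^2$. If $\omega>2$, pass to a subsequence on which $\epsilon_j=b_j^{1-\omega+o(1)}$. Then (\ref{peak}) shows that the upper limit is attained. For the lower limit take $\sqrt L=b_j(\log b_j)/\epsilon_j$. The pair $(a_j,b_j)$ now has norm $L^{1/(2\omega)+o(1)}=o(L^{1/4})$, so it attains the minimum, while $F(a_j,b_j)\ll\sqrt L\,e^{-c(\log b_j)^2}=o(1)$. This proves the corollary.

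\section{Proof of Theorem \ref{llt}}

Let ${\cal P}$ be the set of integers $0\leq n\leq x$ with $n\equiv n_0\pmod D$, and let $X=x/D+O(1)$ be its size. We choose $n\in{\cal P}$ uniformly at random, and study the vector
$$
Z\ :=\ \sv(n)-\mu L.
$$

\subsection{Two propositions}

The first proposition says that $Z$ behaves like a Gaussian vector at scales close to $\sqrt L$.

\begin{proposition}\label{propa}
For $z\in{\mathbb C}^r$ with $|z|\leq\ell^4/\sqrt L$, and $u={\rm Re}\,z$, we have
\begin{equation}\label{mgf}
\E\,e^{z\cdot Z}\ =\ e^{LV(z)/2}+O\left(L^{-1/25}e^{LV(u)/2}\right).
\end{equation}
\end{proposition}

The second says that there is no structure at finer scales, apart from the congruences $s_i(n)\equiv n\pmod{m_i}$.

\begin{proposition}\label{propb}
Uniformly in $\alpha\in\R$ and $\theta\in\R^r$,
$$
\sum_{0\leq n\leq x}e(\alpha n+\theta\cdot\sv(n))\ \ll\ x\exp\left(-cL\max_i\|m_i\theta_i\|^2\right).
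$$
\end{proposition}

\noindent {\bf Remark:} For pairwise coprime bases, bounds like Proposition \ref{propb} go back to Kim \cite{kim}. To cover pairs such as $2$ and $10$, we remove digits by repeated differencing, as Spiegelhofer \cite{spiegelhofer} does in one base. This leads to a sum over cubes of the kind estimated by Konieczny \cite{konieczny}. The proof of Proposition \ref{propa} uses martingale approximation, a standard tool for lacunary series (see \cite{philipp}).

\subsection{Completion of the proof of Theorem \ref{llt}}

We use Cram\'er's device of exponential tilting. The vector $Y$ with coordinates $Y_i=(s_i(n)-k_i)/m_i$ lies in $\Z^r$, and our goal is to show that
\begin{equation}\label{goal}
{\mathbb P}(Y=0)\ =\ \big(1+O(L^{-1/30})\big)\,m\Gamma(\kk).
\end{equation}

Let $Y^*$ be defined like $Y$, but with $\sv(n)$ replaced by a vector of density $\Gamma$. Then $Y^*$ is Gaussian, with a mean $\nu$ satisfying $|\nu|\leq\ell\sqrt L$, and with a covariance matrix $S$ whose eigenvalues are $\asymp L$. Put $u:=-S^{-1}\nu$, so that $|u|\ll\ell/\sqrt L$. For $\xi\in\R^r$ we have
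$$
\E\,e^{(u+2\pi i\xi)\cdot Y^*}\ =\ E_0\,e^{-2\pi^2\xi\cdot S\xi},\qquad E_0:=e^{-\nu\cdot S^{-1}\nu/2}\ \geq\ e^{-O(\ell^2)}.
$$
The density of $Y^*$ at $0$ is
\begin{equation}\label{density}
m\Gamma(\kk)\ =\ E_0\int_{\R^r}e^{-2\pi^2\xi\cdot S\xi}\,d\xi\ \asymp\ E_0L^{-r/2}.
\end{equation}
Let $\beta:=\ell^3/\sqrt L$. By Proposition \ref{propa},
\begin{equation}\label{tilted}
\E\,e^{(u+2\pi i\xi)\cdot Y}\ =\ E_0\left(e^{-2\pi^2\xi\cdot S\xi}+O(L^{-1/25})\right)\qquad\mbox{for }|\xi|\leq2\beta.
\end{equation}
The case $\xi=0$ shows that the left-hand side is $O(E_0)$ for every $\xi$.

Let $\zeta$ be a random vector, independent of $n$, whose coordinates are independent Gaussians with mean $0$ and standard deviation $\ell/\sqrt L$. Then ${\mathbb P}(|\zeta|>\beta/2)\ll e^{-c\ell^4}$. Define
$$
\chi(v):=\E\,e(\zeta\cdot v)=e^{-2\pi^2\ell^2\,v\cdot v/L},\qquad \Phi(\xi):=\E\left(e^{u\cdot Y}\chi(Y)e(\xi\cdot Y)\right).
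$$
Since $\chi(0)=1$, we have ${\mathbb P}(Y=0)=\int_{|\xi|\leq1/2}\Phi(\xi)\,d\xi$.

Suppose first that $\beta<|\xi|\leq1/2$. Completing the square gives $e^{u\cdot v}\chi(v)=c_0\chi(v-v_0)$ for some $v_0\in\R^r$ and some $c_0\ll1$. So
$$
|\Phi(\xi)|\ \ll\ \E_\zeta\left|\E_n\,e((\xi+\zeta)\cdot Y)\right|.
$$
If $|\zeta|\leq\beta/2$, then $\|\xi_i+\zeta_i\|\geq\beta/2$ for some $i$. We detect the condition $n\equiv n_0\pmod D$ with additive characters, and apply Proposition \ref{propb} with $\theta_i=(\xi_i+\zeta_i)/m_i$. This bounds the inner mean by $O(De^{-c\ell^6})$. Hence $\Phi(\xi)\ll e^{-c\ell^4}$, which is negligible compared with (\ref{density}).

Now suppose that $|\xi|\leq\beta$. By (\ref{tilted}),
$$
\Phi(\xi)\ =\ \E_\zeta\E_n\,e^{(u+2\pi i(\xi+\zeta))\cdot Y}\ =\ E_0\left(\E_\zeta\,e^{-2\pi^2(\xi+\zeta)\cdot S(\xi+\zeta)}+O(L^{-1/25})\right).
$$
We integrate over $|\xi|\leq\beta$. The first term gives (\ref{density}) times $1+O(e^{-c\ell^4})$, and the second gives a relative error $O(\ell^{3r}L^{-1/25})$. This proves (\ref{goal}).

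\subsection{A reduction}

Put $K:=\ell^{10}$ and $\Delta:=e^{-K}$. The following lemma lets us modify $Z$ slightly when proving Proposition \ref{propa}.

\begin{lemma}\label{reduction}
Suppose that a random vector $Z'$ satisfies (\ref{mgf}) for all $|z|\leq2\ell^4/\sqrt L$, and that $Z=Z'+O(K)$ outside an event of probability $O(\Delta^{1/2})$. Then Proposition \ref{propa} holds.
\end{lemma}

\noindent {\bf Proof.} Outside the exceptional event we have $|e^{z\cdot Z}-e^{z\cdot Z'}|\ll K|z|e^{u\cdot Z'}$, and the mean of this is within the error term of (\ref{mgf}). By (\ref{crude}) and H\"older's inequality, $\E\,e^{2u\cdot Z}\ll De^{O(\ell^8)}$, and the same bound holds for $Z'$ by hypothesis. By Cauchy--Schwarz, the exceptional event therefore contributes $O(\Delta^{1/4}e^{O(\ell^8)})$, which is negligible. \hfill $\blacksquare$

\subsection{The case of two bases with a common power}

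We dispose of the easy case first. Suppose that $q_1<q_2$ have a common power $Q$, which we may take larger than $q_2$. Then $\sv(n)$ is the sum of $\sv(d)$ over the base-$Q$ digits $d$ of $n$.

Let $t_0:=\lceil K\rceil$ and $t_1:=\lfloor L/\log Q\rfloor-t_0$. If we prescribe the digits in positions $t_0,\dots,t_1-1$, the integers $n\leq x$ that remain form $x/Q^{t_1}+O(1)$ intervals of length $Q^{t_0}$, and at most one shorter interval. Each full interval contains $Q^{t_0}/D+O(1)$ elements of ${\cal P}$. So each prescription has probability $Q^{t_0-t_1}(1+O(D\Delta))$. We can therefore couple these digits with independent uniform digits $d_j$, so that they agree with probability $1-O(D\Delta)$. Let $Z':=\sum_j(\sv(d_j)-\mu\log Q)$. By independence and Taylor's theorem,
$$
\E\,e^{z\cdot Z'}\ =\ \exp\left(LV(z)/2+O(K|z|^2+L|z|^3)\right)
$$
for $|z|\leq2\ell^4/\sqrt L$. Lemma \ref{reduction} now gives Proposition \ref{propa}.

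For Proposition \ref{propb}, split $[0,x]$ into intervals $[jQ^t,(j+1)Q^t)$ with $Q^t\asymp\sqrt x$, leaving out $O(\sqrt x)$ integers. The modulus of the mean over each interval is a product of $t$ factors of the form
$$
\left|\frac1Q\sum_{d=0}^{Q-1}e(\phi(d))\right|,\qquad \phi(d)=\alpha'd+\theta\cdot\sv(d).
$$
If such a factor equals $1-\varepsilon$, then all the $\phi(d)$ agree modulo $1$ up to $O(\sqrt\varepsilon)$. Now $\phi(d)-\phi(d-1)-\phi(1)+\phi(0)$ equals $-m_1\theta_1$ when $d=q_1$. When $d=q_2$, it equals $-m_2\theta_2$ plus a fixed integer multiple of $m_1\theta_1$. Hence $\varepsilon\gg\max_i\|m_i\theta_i\|^2$, and the proposition follows.

For the rest of the paper the bases are pairwise multiplicatively independent.

\subsection{Proof of Proposition \ref{propa}}

\subsubsection{Smoothing the digit sums}

We start from Legendre's identity $s_i(n)=m_i\sum_{j\geq1}\{n/q_i^j\}$, where $\{t\}$ is the fractional part of $t$. Let $\psi(t)$ be the average of $\{t'\}-1/2$ over $|t'-t|\leq\Delta$. Then $\psi$ is bounded by $1/2$, has Lipschitz constant at most $1/\Delta$, and equals $\{t\}-1/2$ when $\|t\|\geq\Delta$. Its Fourier coefficients satisfy $\widehat\psi(0)=0$ and $|\widehat\psi(h)|\leq\min(1/|h|,1/\Delta h^2)$. So with $H:=\Delta^{-2}$ we have
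\begin{equation}\label{fourier}
\psi(t)=\sum_{0<|h|\leq H}\widehat\psi(h)e(ht)+O(\Delta),\qquad \sum_h|\widehat\psi(h)|\ll K.
\end{equation}

Let ${\cal Q}_i$ be the set of powers of $q_i$ in $[\Delta^{-3},X]$, and define the vector $T$ by
$$
T_i\ :=\ m_i\sum_{Q\in{\cal Q}_i}\psi(n/Q).
$$
For each $Q\in{\cal Q}_i$ there are $O(\Delta x)$ integers $n\leq x$ with $\|n/Q\|<\Delta$. The powers outside ${\cal Q}_i$ contribute $O(K)$ to Legendre's identity, and $|{\cal Q}_i|=L/\log q_i+O(K)$. Thus $Z=T+O(K)$ outside an event of probability $O(DL\Delta)=O(\Delta^{1/2})$.

\subsubsection{Passing to a martingale}

We reveal $n$ one block of digits at a time, starting from the top. Put
$$
J:=\lfloor L^{4/5}\rfloor,\quad M:=\frac{\log X}{J}\asymp L^{1/5},\quad X_j:=e^{(J-j)M},\quad W:=L^{1/20}.
$$
Let ${\cal F}_0$ be the trivial partition of ${\cal P}$. For $j=1,\dots,J$, we form ${\cal F}_j$ by cutting each cell of ${\cal F}_{j-1}$ into runs of consecutive terms, with lengths between $\lceil X_j\rceil$ and $2\lceil X_j\rceil-1$. The cells of ${\cal F}_J$ are single points. Summing a geometric progression gives
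\begin{equation}\label{geometric}
|\E(e(\lambda n)\mid{\cal F}_j)|\ \ll\ \frac1{|\lambda|X_j}\qquad\mbox{for }0<|\lambda|\leq\frac1{2D}.
\end{equation}
All the frequencies $\lambda$ that we use will satisfy $|\lambda|\leq2H\Delta^3\leq1/2D$.

If $Q\geq X_j\Delta^{-3}$, then $\psi(n/Q)$ varies by $O(\Delta)$ on each cell of ${\cal F}_j$. If $Q\in{\cal Q}_i$ and $Q\leq X_j\Delta^3$, then its mean on each cell is $O(\Delta)$, by (\ref{fourier}) and (\ref{geometric}). Only $O(K)$ powers lie between these ranges, and so for every $n\in{\cal P}$,
$$
\E(T_i\mid{\cal F}_j)\ =\ m_i\sum_{Q\in{\cal Q}_i,\ Q>X_j}\psi(n/Q)+O(K).
$$
In particular $\E\,T=O(K)$. Moreover, the martingale differences $d_j:=\E(T\mid{\cal F}_j)-\E(T\mid{\cal F}_{j-1})$ have coordinates
\begin{equation}\label{increment}
d_{j,i}\ =\ U_i+O(W),\qquad U_i\ :=\ m_i\sum_{\substack{Q\in{\cal Q}_i\\ X_j<Q\leq X_{j-1}e^{-2W}}}\psi(n/Q).
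\end{equation}
The sum $U_i$ has $M/\log q_i+O(W)$ terms, so $|d_j|\ll M$.

\subsubsection{The conditional covariances}

We expand $\E(U_iU_{i'}\mid{\cal F}_{j-1})$ by means of (\ref{fourier}). Up to an error $O(1)$, we get the sum of
$$
m_im_{i'}\,\widehat\psi(h)\overline{\widehat\psi(h')}\ \E\big(e(n(h/Q-h'/Q'))\mid{\cal F}_{j-1}\big)
$$
over $0<|h|,|h'|\leq H$, and over the powers $Q$ occurring in $U_i$ and $Q'$ occurring in $U_{i'}$. Call a term {\it resonant} if $|1-h'Q/(hQ')|\leq e^{-W}$. In any other term $|h/Q-h'/Q'|\geq e^W/X_{j-1}$. So by (\ref{geometric}) the non-resonant terms contribute $O(K^2M^2e^{-W})=O(1)$.

Suppose that $i=i'$. In a resonant term, $Q/Q'$ is a power of $q_i$ between $1/2H$ and $2H$. The fraction $h'Q/(hQ')$ then has denominator at most $2H^2<e^W$, and so it equals $1$. Thus, if $Q/Q'=q_i^{\pm a}$ with $a\geq0$, the sum of $\widehat\psi(h)\overline{\widehat\psi(h')}$ over the resonant $h,h'$ is
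$$
\int_0^1\left(\{t\}-\frac12\right)\left(\{q_i^at\}-\frac12\right)dt+O(\Delta)\ =\ \frac1{12q_i^a}+O(\Delta).
$$
Summing over $Q$ and $Q'$, we obtain
$$
\E(U_i^2\mid{\cal F}_{j-1})\ =\ \frac{m_i^2}{12}\cdot\frac{q_i+1}{q_i-1}\cdot\frac{M}{\log q_i}+O(W)\ =\ \sigma_i^2M+O(W).
$$

Suppose next that $i\neq i'$, and fix $h,h'$. If $(Q,Q')$ and $(Qq_i^a,Q'q_{i'}^{a'})$ are distinct resonant pairs, then multiplicative independence gives
$$
0\ <\ |q_i^aq_{i'}^{-a'}-1|\ \leq\ 3e^{-W}.
$$
This rational number has denominator at least $e^W/3$, so $\max(|a|,|a'|)\gg W$. Since $|a\log q_i-a'\log q_{i'}|\leq1$, we get $|a|\gg W$. Hence there are $O(M/W)$ resonant pairs for each $h,h'$, and $\E(U_iU_{i'}\mid{\cal F}_{j-1})\ll K^2M/W$.

By (\ref{increment}) and Cauchy--Schwarz, replacing the $U_i$ by the $d_{j,i}$ changes each of these means by $O(W\sqrt M)$. We conclude that on every cell of ${\cal F}_{j-1}$,
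\begin{equation}\label{covariance}
\E\big((z\cdot d_j)^2\mid{\cal F}_{j-1}\big)\ =\ MV(z)+O\big(|z|^2K^2L^{3/20}\big).
\end{equation}

\subsubsection{Multiplying the blocks together}

Let $|z|\leq2\ell^4/\sqrt L$, and put $\eta:=\ell^{28}L^{-17/20}$. Since $\E(d_j\mid{\cal F}_{j-1})=0$ and $|z\cdot d_j|^3\ll\eta$, Taylor's theorem and (\ref{covariance}) give
$$
\E(e^{z\cdot d_j}\mid{\cal F}_{j-1})\ =\ e^{MV(z)/2}+O(\eta).
$$
Write $E_j(z):=\E\,e^{z\cdot(d_1+\cdots+d_j)}$. It follows that
$$
E_j(z)\ =\ e^{MV(z)/2}E_{j-1}(z)+O\big(\eta E_{j-1}(u)\big).
$$
We have $J\eta\ll L^{-1/25}$. Taking $z=u$, we first get $E_j(u)\ll e^{jMV(u)/2}$. Then, since ${\rm Re}\,V(z)\leq V(u)$, iteration gives
$$
E_J(z)\ =\ e^{JMV(z)/2}+O\big(J\eta\,e^{JMV(u)/2}\big).
$$
Finally $JM=L+O(\ell)$. So $Z':=d_1+\cdots+d_J=T-\E\,T$ satisfies the hypotheses of Lemma \ref{reduction}, and Proposition \ref{propa} is proved.

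\subsection{Proof of Proposition \ref{propb}}

\subsubsection{Basic setup}

We may assume that $\|m_i\theta_i\|$ is largest for $i=1$. Write $q=q_1$ and $P=x^{1/3}$. Let $Q_j$ be the largest power of $q_j$ not exceeding $P$, and write $Q_1=q^t$.

Let $v_p$ denote the $p$-adic valuation. The vectors $(v_p(q_j)\log p/\log q_j)_p$, for $j=1,\dots,r$, have non-negative entries with sum $1$, and they are distinct by multiplicative independence. The entrywise minimum of two of them therefore has sum less than $1$. So there is a constant $0<\lambda\leq1$ such that
$$
g_j\ :=\ \gcd(Q_1,Q_j)\ \leq\ P^{1-\lambda}\qquad\mbox{for }j=2,\dots,r.
$$
Put $t':=\lfloor(1-2\lambda/3)t\rfloor$ and $t'':=\lfloor(1-\lambda/3)t\rfloor$.

Choose the following independently and uniformly at random: an integer $n\in[0,x]$, a multiple $y_1$ of $q^{t'}$ in $[0,q^{t''})$, and for each $j\geq2$ a multiple $y_j$ of $Q_j$ in $[0,Q_1Q_j)$. Put $n':=n+y_1+\cdots+y_r$. Since $n'-n\ll x^{2/3}$, it suffices to bound
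$$
{\cal S}\ :=\ \E\,e(\alpha n'+\theta\cdot\sv(n')).
$$
Errors of size $O(x^{-c})$ are harmless.

\subsubsection{Removing all the bases but one}

Split each digit sum as
$$
s_j(n')\ =\ s_j(n'\bmod Q_j)+s_j(\lfloor n'/Q_j\rfloor).
$$
For $j\geq2$ the first term does not depend on $y_j$. For every $j$, the second term is unchanged if we replace $n'$ by $n'-y_1$, except with probability $O(P^{-\lambda/3})$. Also, $e(\alpha n')$ is the product of a function not involving $y_1$ and a function not involving $y_2$. Hence
$$
{\cal S}\ =\ \E\big(\varphi(n')B_1\cdots B_r\big)+O(x^{-c}),\qquad \varphi(n):=e(\theta_1s_1(n\bmod q^t)),
$$
where $|B_j|=1$ and $B_j$ does not depend on $y_j$. Applying Cauchy--Schwarz once for each $j$ removes the factor $B_j$, and replaces $y_j$ by two independent copies $y_j^{(0)},y_j^{(1)}$. This gives
$$
|{\cal S}|^{2^r}\ \ll\ \left|\E\prod_{v\in\{0,1\}^r}\varphi\left(n+y_1^{(v_1)}+\cdots+y_r^{(v_r)}\right)^{(-1)^{\langle v\rangle}}\right|+x^{-c},
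$$
where $\langle v\rangle:=v_1+\cdots+v_r$.

As $\varphi$ has period $q^t$, we may take $n$ to be uniform modulo $q^t$, at the cost of an error $O(x^{-c})$. We then absorb $y_2^{(0)}+\cdots+y_r^{(0)}$ into $n$. For $j\geq2$, the difference $a_j:=y_j^{(1)}-y_j^{(0)}$ is uniform among the multiples of $g_j$ modulo $q^t$.

Two arguments of $\varphi$ that differ only in $v_1$ are congruent modulo $q^{t'}$. So the digits in positions below $t'$ cancel from the product. Now add to each $a_j$ an independent uniform integer from $[0,g_j)$. As $n$ is uniform, the chance that this changes a digit of some argument in a position at least $t'$ is $\ll\max_jg_j/q^{t'}\ll P^{-\lambda/3}$. After this change the $a_j$ are uniform modulo $q^t$. We have shown that
\begin{equation}\label{cube}
|{\cal S}|^{2^r}\ \ll\ |\E\,e(\theta_1\Theta)|+x^{-c},
\end{equation}
where
$$
\Theta\ :=\ \sum_{v\in\{0,1\}^r}(-1)^{\langle v\rangle}s_1\left((n+y_1^{(v_1)}+v_2a_2+\cdots+v_ra_r)\bmod q^t\right).
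$$
The $r+2$ numbers $n,y_1^{(0)},y_1^{(1)},a_2,\dots,a_r\in[0,q^t)$ now have independent base-$q$ digits, and those in positions $t',\dots,t''-1$ are uniform.

\subsubsection{Finding cancellation in blocks of digits}

Fix an integer $h$ with $q^h>r$. Among the positions $t',\dots,t''-1$, choose $I\gg L$ disjoint blocks of $2h+2$ consecutive positions. The digits of a number in a block form an integer in $[0,q^{2h+2})$, which we call its {\it value} there. For $\varepsilon\in\{0,1\}$, say that a block is {\it special of type $\varepsilon$} if in this block
\begin{itemize}
\item $y_1^{(0)}$ has value $0$;
\item each of $y_1^{(1)},a_2,\dots,a_r$ has value $q^h$;
\item $n$ has value $q^h(q^{h+\varepsilon}-r)$.
\end{itemize}
The blocks are special independently of one another, each with a fixed probability $p_0>0$, and the two types are equally likely.

Consider the addition indexed by $v$ in the definition of $\Theta$. It has at most $r+1$ summands, so the carry $\gamma$ entering any block is at most $r<q^h$. In a special block the result is
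$$
q^h\left(q^{h+\varepsilon}-r+\langle v\rangle\right)+\gamma\ <\ q^{2h+2},
$$
and so no carry leaves the block. Changing the type from $0$ to $1$ therefore has no effect outside the block. Inside the block, it adds $q-1$ to the digit sum when $\langle v\rangle<r$, and leaves the digit sum unchanged when $\langle v\rangle=r$. Thus it changes $\Theta$ by exactly $(-1)^{r+1}m_1$.

Now condition on the set of special blocks and on all the digits outside them, and average over the types. Each special block gives a factor of modulus $|\cos\pi m_1\theta_1|$. It follows that
$$
|\E\,e(\theta_1\Theta)|\ \leq\ \big(1-p_0+p_0|\cos\pi m_1\theta_1|\big)^I\ \leq\ \exp\big(-cL\|m_1\theta_1\|^2\big).
$$
Together with (\ref{cube}), this proves Proposition \ref{propb}, and with it Theorem \ref{llt}.

\begin{thebibliography}{99}

\bibitem{baker} A. Baker, {\it Transcendental Number Theory}, Cambridge University Press, 1975.

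\bibitem{chudnovsky} G. V. Chudnovsky, {\it Irrationality exponents of logarithmic numbers: values, quotients, and graded approximation}, arXiv:2610.28079.

\bibitem{doyon} J.-M. De Koninck and N. Doyon, {\it On the number of Niven numbers up to $x$}, Fibonacci Quart. {\bf 41} (2003), 431--440.

\bibitem{ddk} J.-M. De Koninck, N. Doyon and I. K\'atai, {\it On the counting function for the Niven numbers}, Acta Arith. {\bf 106} (2003), 265--275.

\bibitem{drmota} M. Drmota, {\it The joint distribution of $q$-additive functions}, Acta Arith. {\bf 100} (2001), 17--39.

\bibitem{ds} M. Drmota and L. Spiegelhofer, {\it The joint distribution of binary and ternary digit sums}, preprint, 2025.

\bibitem{hlt} T. Hilberdink, F. Luca and L. T\'oth, {\it On certain sums concerning the gcd's and lcm's of $k$ positive integers}, Int. J. Number Theory {\bf 16} (2020), 77--90.

\bibitem{jelinek} P. Jelinek, {\it Ratio of sum of digits functions in two bases}, arXiv:2608.14241.

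\bibitem{kennedy} R. E. Kennedy and C. N. Cooper, {\it On the natural density of the Niven numbers}, College Math. J. {\bf 15} (1984), 309--312.

\bibitem{kim} D.-H. Kim, {\it On the joint distribution of $q$-additive functions in residue classes}, J. Number Theory {\bf 74} (1999), 307--336.

\bibitem{konieczny} J. Konieczny, {\it Gowers norms for the Thue--Morse and Rudin--Shapiro sequences}, Ann. Inst. Fourier {\bf 69} (2019), 1897--1913.

\bibitem{mps} C. Mauduit, C. Pomerance and A. S\'ark\"ozy, {\it On the distribution in residue classes of integers with a fixed sum of digits}, Ramanujan J. {\bf 9} (2005), 45--62.

\bibitem{philipp} W. Philipp and W. Stout, {\it Almost sure invariance principles for partial sums of weakly dependent random variables}, Mem. Amer. Math. Soc., no. 161, 1975.

\bibitem{spiegelhofer} L. Spiegelhofer, {\it The level of distribution of the Thue--Morse sequence}, Compos. Math. {\bf 156} (2020), 2560--2587.

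\end{thebibliography}

\end{document}
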